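# An Asymptotically Exact Sphere-Packing Bound for Classical-Quantum Channels with Linearly Independent Outputs

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines the minimal decoding error probability of block codes, up to a factor $1+o(1)$, at every rate between the critical rate and capacity. The channels considered are memoryless classical-quantum channels whose output states have linearly independent supports and are pairwise non-orthogonal. The states may be mixed, and no symmetry is assumed. After reviewing the quantum sphere-packing bound and the meta-converse, we derive a lower bound which holds for all codes and measurements and is given by a convex program over input distributions. Random codes with a quadratically weighted measurement are then shown to attain it, constant included. For $K$-ary PSK coherent states the result is evaluated in closed form. In the non-lattice case, the minimal error probability exceeds the meta-converse by the factor $\Gamma(1-s)\Gamma(s+\frac32)/\Gamma(\frac32)$, where $-s$ is the slope of the reliability function.

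## I. Introduction

The sphere-packing bounds of Shannon [18] and of Shannon, Gallager and Berlekamp [19] identify the exponential decay of the error probability of the best codes above the critical rate. At a given block length, the usefulness of such a bound also depends on the factor in front of the exponential. Valembois and Fossorier [22], and then Wiechman and Sason [23], tightened this factor in order to measure how far practical codes are from optimal ones. A gap to the random-coding bound remained. Behind it lies a basic question: is the gap a weakness of the lower bound, or do some codes outperform random codes?

For symmetric classical channels, the polynomial order of the factor was found by Altuğ and Wagner [1], and the random-coding error probability was evaluated exactly by Honda [10]. These results leave a constant undetermined. The same is true of Moulin's analysis [13] of the meta-converse [16] at a fixed error probability.

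The question also arises when the receiver observes a quantum state, as in optical communication. The reliability function above the critical rate is now known in this setting [3], [5], [6], [11], [17], and Cheng, Hsieh and Tomamichel [4] obtained polynomial prefactors for constant composition codes. We know of no earlier determination of the constant at a fixed rate.

In this work we answer the question for channels whose output states are linearly independent and pairwise non-orthogonal. For $M=\lceil e^{NR}\rceil$ codewords of length $N$, we prove that

$$P_{\rm e}^*(N,M)=(1+o(1))\,\min_Q\frac{2}{\pi M}\int_0^\infty \operatorname{Tr}\big[X_t-\ln(I+X_t)\big]\,dt,\qquad X_t=M\,\mathbb E_{\mathbf x\sim Q}\frac{W_{\mathbf x}^2}{W_{\mathbf x}^2+t^2},$$

and that random codes attain this value. For PSK coherent states, the whole remaining gap is therefore a weakness of the sphere-packing argument. Classical channels themselves, such as those of [23], are not covered, although a noisy classical channel joins the class once an arbitrarily weak coherent-state signal accompanies it.

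Section II recalls the known bounds. Section III derives the new lower bound, and Section IV proves the matching upper bound. Section V treats pure states and PSK modulation, and Section VI summarizes the paper. Two technical lemmas are proved in the appendices.

## II. The Quantum Sphere-Packing Bound and the Meta-Converse

This section fixes the notation and describes the bounds with which the new one is compared.

### A. The Sphere-Packing Exponent

A channel assigns to each letter $k\in\mathcal K=\{0,\ldots,K-1\}$ a density operator $W_k$ on a $d$-dimensional space $\mathcal H$. For $\mathbf x\in\mathcal K^N$, let $W_{\mathbf x}=W_{x_1}\otimes\cdots\otimes W_{x_N}$. A code consists of codewords $\mathbf x_1,\ldots,\mathbf x_M$ and a measurement $T_m\succeq0$ with $\sum_mT_m\preceq I$. Its error probability is

$$P_{\rm e}=\frac1M\sum_m\operatorname{Tr}(I-T_m)W_{\mathbf x_m},$$

and $P^*_{\rm e}(N,M)$ denotes the minimum over all codes. Define

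$$E_0(s)=\max_q\Big\{-\ln\operatorname{Tr}\Big(\sum_kq_kW_k^{\frac1{1+s}}\Big)^{1+s}\Big\},\qquad E_{\rm sp}(R)=\sup_{s\ge0}\{E_0(s)-sR\}.$$

The critical rate $R_{\rm c}$ is the infimum of the rates $R>0$ for which $\sup_{s\ge1}\{E_0(s)-sR\}<E_{\rm sp}(R)$. Let $C$ be the Holevo capacity. Throughout the paper, $R$ is fixed and

$$R_{\rm c}<R<C,\qquad M=\lceil e^{NR}\rceil,\qquad \Theta\triangleq Me^{-NE_{\rm sp}(R)}.$$

We use two consequences of this choice:

- **(P1)** For some $R_1<R$, the function $E_0(s)-sR_1$ is bounded above.
- **(P2)** $E_{\rm sp}(R)>0$, and the maximizers of $E_0(s)-sR$ form a compact subset of $(0,1)$.

To see this, take $R_1<R$ satisfying the strict inequality in the definition of $R_{\rm c}$. Raising the rate lowers the values at $s\ge1$ at least as much as the values at $s<1$. The point $s=0$ is excluded because the slope of $E_0$ at the origin is at least $C$.

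*Theorem 2.1 (Reliability Function):* [6], [11], [17]. For $R_{\rm c}<R<C$, we have $-\frac1N\ln P_{\rm e}^*(N,M)\to E_{\rm sp}(R)$.

Our proofs do not rely on this theorem.

### B. The Meta-Converse

Let

$$P_{\rm mc}(N,M)=\min\Big\{1-\sum_{\mathbf x}Q(\mathbf x)\operatorname{Tr}T_{\mathbf x}W_{\mathbf x}:\ 0\preceq T_{\mathbf x}\preceq I,\ \ \sum_{\mathbf x}Q(\mathbf x)T_{\mathbf x}\preceq \frac IM\Big\},$$

where the minimum is also over distributions $Q$. Every code gives a feasible point, so $P^*_{\rm e}\ge P_{\rm mc}$. A feasible point is a test of size at most $1/M$ against every auxiliary output state. Hence the hypothesis-testing converse for arbitrary codes [12], [16], which is the modern form of the sphere-packing argument, cannot exceed $P_{\rm mc}$ for any choice of that state.

## III. An Asymptotically Exact Lower Bound

We first describe the class of channels and the functional which appears in the bound. Below, $\|\cdot\|_2$ is the Hilbert–Schmidt norm and $\Pi^\perp=I-\Pi$. The symbol $\operatorname{poly}(N)$ stands for a power of $N$ whose exponent depends only on the channel and on $R$.

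### A. Channels with Linearly Independent Outputs

*Definition 3.1:* A channel is *linearly independent* if the supports of $W_0,\ldots,W_{K-1}$ form a direct sum. It is *non-orthogonal* if $\operatorname{Tr}W_kW_{k'}>0$ for all $k,k'$.

From now on both properties are assumed, and $\mathcal H$ is taken to be the sum of the supports. The first property is the one studied by Eldar [7] in quantum detection.

*Remark 3.1:* Finitely many distinct coherent states are linearly independent and pairwise non-orthogonal. The class therefore contains every finite optical constellation. It also contains constellations subject to unknown fading or phase noise with finitely many values, provided that different letters never produce the same amplitude. If $\{W_k\}$ is any non-orthogonal channel and $\{v_k\}$ are distinct coherent states, however weak, then $\{W_k\otimes|v_k\rangle\langle v_k|\}$ belongs to the class.

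Let $P_k$ and $P_{\mathbf x}$ be the support projectors of $W_k$ and $W_{\mathbf x}$. Define

$$L=\Big(\sum_kP_k\Big)^{-1}-I,\qquad \Phi_\tau=(I+\tau L)^{\otimes N},\qquad \Omega=\mathbf 1\Big\{\sum_{i=1}^NL_i\le -cN\Big\},$$

where $L_i$ acts on the $i$-th factor. The constant $c>0$ is specified in Lemma 3.6.

*Lemma 3.1:* For real $\tau$, with $d_{\rm H}$ the Hamming distance,

$$P_{\mathbf x}\Phi_\tau P_{\mathbf x'}=(1-\tau)^{d_{\rm H}(\mathbf x,\mathbf x')}P_{\mathbf x}P_{\mathbf x'}.\tag{1}$$

Moreover, $\eta\triangleq\max_{\mathbf x}\|P_{\mathbf x}\Omega P_{\mathbf x}\|$ decays exponentially in $N$.

*Proof:* Let the columns of $U$ list orthonormal bases of the supports. Then $U$ is invertible, $\sum_kP_k=UU^*$, and $U^*(I+L)U=I$. Thus $P_kLP_k=0$ and $P_kLP_{k'}=-P_kP_{k'}$ for $k\ne k'$, which gives (1).

For a small fixed $\tau>0$, the inequality $\ln(1-y)\ge-y-y^2$ for $|y|\le\frac12$ gives $\Phi_{-\tau}\succeq e^{\tau cN/2}\Omega$. Since $P_{\mathbf x}\Phi_{-\tau}P_{\mathbf x}=P_{\mathbf x}$, we get $\eta\le e^{-\tau cN/2}$. ∎

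### B. The Error Functional

Let $f_t(r)=r^2/(r^2+t^2)$ and $\psi(\lambda)=\lambda-\ln(1+\lambda)$. For a non-negative measure $\mu$ on $\mathcal K^N$, define

$$X_t(\mu)=\sum_{\mathbf x}\mu(\mathbf x)f_t(W_{\mathbf x}),\qquad F(\mu)=\frac2\pi\int_0^\infty\operatorname{Tr}\psi\big(X_t(\mu)\big)\,dt .$$

Let $F_N(M)$ be the minimum of $F(\mu)$ over measures of mass $M$.

Recall that $X\mapsto\operatorname{Tr}h(X)$ is monotone if $h$ is non-decreasing, and convex if $h$ is convex [2]. On $[0,\infty)$, the function $\psi$ is convex and increasing. It satisfies $\psi(\lambda)\le\min(\lambda,\lambda^2/2)$, and $\psi(a\lambda)\le a^2\psi(\lambda)$ for $a\ge1$. Hence $F$ is convex and

$$F(a\mu)\le a^2F(\mu),\qquad a\ge1.\tag{2}$$

Write $\psi_+(\lambda)=\psi(\max(\lambda,0))$. For Hermitian $X,Y$ and $0<\delta<1$, convexity gives

$$\operatorname{Tr}\psi_+(X+Y)\le\frac{\operatorname{Tr}\psi_+(X)}{1-\delta}+\frac{\operatorname{Tr}\psi_+(Y)}{\delta}.\tag{3}$$

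For $X\succeq0$, a projector $\Pi$ and $\delta>0$, we also have

$$X\preceq(1+\delta)\,\Pi X\Pi+(1+\delta^{-1})\,\Pi^\perp X\Pi^\perp.\tag{4}$$

If $\mu$ has mass at most $M$, then $\|X_t\|\le M\min(1,t^{-2})$. So, for a sufficiently large constant $C_0$, the values of $t$ outside

$$\mathcal T=[e^{-C_0N},e^{C_0N}]$$

contribute at most $e^{-N}\Theta$ to $F(\mu)$. Note that $\int_{\mathcal T}dt/t=O(N)$.

*Lemma 3.2:* $F_N(M)=O(N\Theta)$.

*Proof:* Let $(s,q)$ attain $E_{\rm sp}(R)$, and set $\alpha=\frac1{1+s}$ and $\mu=Mq^{\otimes N}$. Since $f_t(r)\le(r/t)^\alpha$ and $\psi(\lambda)\le\lambda^{1+s}$,

$$\operatorname{Tr}\psi(X_t)\le M^{1+s}e^{-NE_0(s)}/t\le2\Theta/t .$$

Integrating over $\mathcal T$ proves the lemma. ∎

### C. Derivation of the Lower Bound

The sphere-packing argument charges a code only for the subspaces that are too small to hold the signals which enter them. It permits the remaining components of the signals to cancel the interference in those subspaces. We show that this cancellation is impossible, and compute the resulting cost.

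*1) The Error Probability as a Distance:* Fix a code, and operators $S_m\succeq0$ supported within the support of $W_{\mathbf x_m}$. Write $S_m=V_mV_m^*$ with $V_m$ injective, and set

$$V=[V_1\cdots V_M],\qquad G=V^*V,\qquad D=\bigoplus_mV_m^*V_m\succ0,\qquad \varepsilon=\sum_m\operatorname{Tr}(I-T_m)S_m .$$

By Naimark's dilation, we may regard the $T_m$ as mutually orthogonal projectors on a larger space. Let $\hat V_m=T_mV_m$ and $\Delta=V-\hat V$. Then $\varepsilon=\|\Delta\|_2^2$. The matrix $\hat V^*\hat V$ is block diagonal with $\hat V^*\hat V\preceq D$, and the diagonal blocks of $\hat V^*\Delta$ vanish. This least-squares view of detection is familiar from [8] and [9].

*Lemma 3.3:* If $H\succeq0$ and $Y=H(I+H)^{-1}$, then $\varepsilon\ge\operatorname{Tr}YG-\operatorname{Tr}HD$.

*Proof:* Expanding the square gives

$$0\le\big\|\hat V(I+H)^{1/2}-V(I+H)^{-1/2}\big\|_2^2=\varepsilon+\operatorname{Tr}H\hat V^*\hat V-\operatorname{Tr}YG .$$

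Now use $\hat V^*\hat V\preceq D$. ∎

*Lemma 3.4:* Let $A$ be Hermitian with $D+A\succeq0$, and let $B_t=D^{1/2}(D^2+t^2)^{-1/2}$. Then

$$\operatorname{Tr}(2D+A)-2\operatorname{Tr}\big(D^2+D^{1/2}AD^{1/2}\big)^{1/2}=\frac2\pi\int_0^\infty\operatorname{Tr}\psi(B_tAB_t)\,dt.\tag{5}$$

*Proof:* The identity $\sqrt b-\sqrt a=\frac1\pi\int_0^\infty\ln\frac{b+t^2}{a+t^2}\,dt$ gives

$$\operatorname{Tr}(D^2+D^{1/2}AD^{1/2})^{1/2}-\operatorname{Tr}D=\frac1\pi\int_0^\infty\operatorname{Tr}\ln(I+B_tAB_t)\,dt .$$

Also $\operatorname{Tr}A=\frac2\pi\int_0^\infty\operatorname{Tr}B_tAB_t\,dt$, since $\frac2\pi\int_0^\infty B_t^2\,dt=I$. ∎

The left side of (5) is the squared Bures distance between $D$ and $D+A$. Since $V_mB_t^2V_m^*=f_t(S_m)$, for every projector $\Pi$,

$$B_tV^*\Pi VB_t\ \text{ and }\ \Pi\sum_mf_t(S_m)\,\Pi\ \text{ have the same nonzero eigenvalues.}\tag{6}$$

*2) Impossibility of Cancellation:* By (1), inserting $\Phi_\tau$ into the Gram matrix damps its off-diagonal blocks. The next lemma, a one-sided form of Richardson extrapolation, compares $\Omega^\perp$ with a combination of these operators whose negative weights are small.

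*Lemma 3.5:* Fix $b>0$ and $0<\delta<1$. There are finitely many weights $a_i$, independent of $N$, with $\sum_ia_i=1$ and $\sum_{i\ge1}|a_i|\le\delta/2$, such that for large $N$ and suitable $\tau_i\in[N^{-3/4},1]$,

$$\sum_ia_i\Phi_{\tau_i}\preceq\Omega^\perp+N^{-b-1}I .$$

*Proof:* See Appendix A. ∎

*Proposition 3.1:* Fix $\kappa,b>0$ and $0<\delta<1$, and let $N$ be large. For every code of minimum distance at least $\kappa N$, all $S_m$ as above, and every projector $\Pi\preceq\Omega$,

$$(1+\delta)\,\varepsilon\ \ge\ \frac2\pi\int_0^\infty\operatorname{Tr}\psi\Big(\Pi\sum_mf_t(S_m)\,\Pi\Big)dt-N^{-b}\sum_m\operatorname{Tr}\Pi S_m .\tag{7}$$

*Proof:* Let $A=V^*\Pi V$, and define $H$ by

$$I+H=D^{-1/2}\big(D^2+D^{1/2}AD^{1/2}\big)^{1/2}D^{-1/2}.$$

Operator monotonicity of the square root gives $H\succeq0$, and $(I+H)D(I+H)=D+A$. Put $Y=H(I+H)^{-1}$. Then $(D+A)(I+H)^{-1}=(I+H)D$, so $\operatorname{Tr}Y(D+A)-\operatorname{Tr}HD$ equals the left side of (5). By (6), this is the integral term in (7). We also have

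$$\operatorname{Tr}YD\le\operatorname{Tr}HD\le\operatorname{Tr}A=\sum_m\operatorname{Tr}\Pi S_m .\tag{8}$$

By Lemma 3.1, the block-diagonal part of $A$ is at most $\eta D$. Operator concavity of the square root then shows that the diagonal blocks of $H$, and hence those of $Y$, are at most $\eta I$.

For $0\le\tau\le1$, let $Y_\tau$ have blocks $(1-\tau)^{d_{\rm H}(\mathbf x_m,\mathbf x_{m'})}Y_{mm'}$. This multiplier is a positive semidefinite kernel with unit diagonal, so $0\preceq Y_\tau\preceq I$. By (1), $\operatorname{Tr}YV^*\Phi_\tau V=\operatorname{Tr}Y_\tau G$. Substituting $V=\hat V+\Delta$ gives

$$\operatorname{Tr}YV^*\Phi_\tau V=\operatorname{Tr}YD+\operatorname{Tr}Y_\tau\Delta^*\Delta+e_\tau,\tag{9}$$

$$e_\tau=-\sum_m\operatorname{Tr}Y_{mm}\Delta_m^*\Delta_m+2\operatorname{Re}\operatorname{Tr}Y_\tau^{\rm off}\hat V^*\Delta ,$$

where $Y_\tau^{\rm off}$ is $Y_\tau$ with its diagonal blocks set to zero. Since $D$ is block diagonal and $Y^2\preceq Y$,

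$$\|\hat VY_\tau^{\rm off}\|_2^2\le\|D^{1/2}Y_\tau^{\rm off}\|_2^2\le e^{-2\kappa N\tau}\|D^{1/2}Y\|_2^2\le e^{-2\kappa N\tau}\operatorname{Tr}YD .$$

Therefore $|e_\tau|\le\eta\varepsilon+e^{-\kappa N\tau}(\varepsilon+\operatorname{Tr}YD)$.

Now combine the identities (9) with the weights of Lemma 3.5. Each term $\operatorname{Tr}Y_\tau\Delta^*\Delta$ lies in $[0,\varepsilon]$ and $a_0>0$, so these terms contribute at least $-\delta\varepsilon/2$. In addition, $\operatorname{Tr}YG\le2\operatorname{Tr}YD+2\varepsilon$. For large $N$ we obtain

$$\operatorname{Tr}YV^*\Omega^\perp V\ge(1-N^{-b})\operatorname{Tr}YD-\delta\varepsilon.\tag{10}$$

Finally, $G\succeq A+V^*\Omega^\perp V$. Lemma 3.3 and (10) yield

$$(1+\delta)\varepsilon\ge\operatorname{Tr}Y(D+A)-\operatorname{Tr}HD-N^{-b}\operatorname{Tr}YD ,$$

and (8) completes the proof. ∎

*3) Spectral Estimates:* We next show that only the eigenvalues of $X_t$ above an inverse power of $N$ matter, and that their eigenvectors essentially lie in the range of $\Omega$.

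Call a nonzero measure $\mu$ *reduced* if it is permutation invariant, has mass at most $M$, and gives each type class either mass $0$ or mass at least $MN^{-K-1}$. There are at most $(N+1)^{K-1}$ types, so deleting the lighter classes removes mass $o(M)$. For $\beta\ge1$, let

$$X_t^{\rm out}=\sum_{\mathbf x}\mu(\mathbf x)f_t(W_{\mathbf x})\,\mathbf 1\{W_{\mathbf x}\notin[t/\beta,\beta t]\}.$$

For $s_1\in(0,1)$, let $\chi(\lambda)=\lambda^{1+s_1}$ on $[0,1]$ and $\chi(\lambda)=(1+s_1)\lambda-s_1$ for $\lambda>1$. This function is convex and increasing, and $\psi\le\chi$. For $0<\theta\le1$,

$$\lambda^2\le\theta^{1-s_1}\chi(\lambda)\quad(0\le\lambda<\theta),\qquad \lambda\le\chi(\lambda)/\theta\quad(\lambda\ge\theta).\tag{11}$$

*Lemma 3.6:* There are constants $s_1\in(0,1)$ and $c,c'>0$, depending only on the channel and $R$, with the following property. Let $\mu$ be reduced, and suppose that one of the following holds:

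- (i) $\mathcal E=F(\mu)$.
- (ii) $\mu$ is the average over coordinate permutations of the counting measure of a code, and $\mathcal E=\sum_m\operatorname{Tr}(I-T_m)W_{\mathbf x_m}$.

If $\mathcal E\le N^2\Theta$ and $N$ is large, then $\mathcal E\ge\Theta/\operatorname{poly}(N)$. Moreover, with $\mathcal U=\operatorname{poly}(N)\Theta$, for all $t>0$ and $\beta\ge1$,

$$\operatorname{Tr}\chi(X_t)\le\frac{\mathcal U}t,\qquad \operatorname{Tr}\chi(X_t^{\rm out})\le\beta^{-1/2}\frac{\mathcal U}t,\qquad \operatorname{Tr}\chi(\Omega^\perp X_t\Omega^\perp)\le e^{-c'N}\frac{\mathcal U}t.\tag{12}$$

*Proof:* See Appendix B. ∎

*4) Lower Bound for General Block Codes:* Consider any code with $M$ codewords. Our goal is to show that $MP_{\rm e}\ge(1-o(1))F_N(M)$. By Lemma 3.2, we may assume that $MP_{\rm e}\le N^2\Theta$.

Delete the codewords whose conditional error probability $P_{{\rm e},m}$ exceeds $e^{-NE_{\rm sp}(R)/2}$. They number $o(M)$. Take $S_m=W_{\mathbf x_m}$ for the moment. For $m\ne m'$ we have $V_m^*V_{m'}=\hat V_m^*\Delta_{m'}+\Delta_m^*V_{m'}$, whence

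$$\big\|W_{\mathbf x_m}^{1/2}W_{\mathbf x_{m'}}^{1/2}\big\|_1\le\sqrt{P_{{\rm e},m}}+\sqrt{P_{{\rm e},m'}} .$$

The left side is at least $\varphi^{d_{\rm H}(\mathbf x_m,\mathbf x_{m'})}$, where $\varphi=\min_{k,k'}\|W_k^{1/2}W_{k'}^{1/2}\|_1\in(0,1)$. The remaining code therefore has minimum distance at least $\kappa N$ for a constant $\kappa>0$.

Delete also the light type classes. Let $\mu$ and $\mathcal E\le MP_{\rm e}$ refer to the resulting code, as in case (ii) of Lemma 3.6. The mass of $\mu$ is $(1-o(1))M$, so (2) gives

$$F(\mu)\ge(1-o(1))F_N(M).\tag{13}$$

The last term of (7) is too large to permit a direct application to mixed states. We therefore cut the states into spectral slices. Fix $0<\delta<1$ and an integer $\ell\ge3$. Let $\beta=N^{b_1}$ and $\theta=N^{-b_2}$, with $b_1,b_2$ chosen below. For a shift $i\in\{0,\ldots,\ell-1\}$ and $j\in\mathbb Z$, define

$$t_j=\beta^{j\ell+i},\qquad I_j=[t_j,t_{j+1}),\qquad I_j^\circ=[\beta t_j,\ t_{j+1}/\beta).$$

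Each $t$ lies in some $I_j^\circ$ for $\ell-2$ of the shifts. Hence some shift satisfies

$$\frac2\pi\sum_j\int_{I_j^\circ\cap\mathcal T}\operatorname{Tr}\psi(X_t)\,dt\ge\Big(1-\frac2\ell\Big)\big(F(\mu)-e^{-N}\Theta\big).\tag{14}$$

Only $O(N)$ intervals meet $\mathcal T$, and from now on $j$ ranges over these. Set

$$S^{(j)}_{\mathbf x}=W_{\mathbf x}\mathbf 1\{W_{\mathbf x}\in I_j\},\qquad X_t^{(j)}=\sum_{\mathbf x}\mu(\mathbf x)f_t(S_{\mathbf x}^{(j)}),$$

$$Z_j=\Omega X^{(j)}_{t_j}\Omega,\qquad \Pi_j=\mathbf 1\{Z_j\ge\theta\}.$$

The projector $\Pi_j\preceq\Omega$ is permutation invariant, and $\operatorname{Tr}\chi(Z_j)\le\mathcal U/t_j$ by (12). For $r\in I_j$ we have $r\le2\beta^\ell t_jf_{t_j}(r)$, so (11) gives

$$\sum_m\operatorname{Tr}\Pi_jS_{\mathbf x_m}^{(j)}\le2\beta^\ell t_j\operatorname{Tr}\Pi_jZ_j\le2\beta^\ell\,\mathcal U/\theta .$$

Apply Proposition 3.1 to each slice. The errors of the slices sum to at most $\mathcal E$. Averaging over permutations can only decrease the convex integrand in (7). Thus

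$$(1+\delta)\mathcal E\ge\frac2\pi\sum_j\int_0^\infty\operatorname{Tr}\psi\big(\Pi_jX_t^{(j)}\Pi_j\big)dt-O\big(N^{1-b}\beta^\ell\,\mathcal U/\theta\big).\tag{15}$$

It remains to compare the integrands in (14) and (15). Let $t\in I_j^\circ$. Then $X_t\preceq X_t^{(j)}+X_t^{\rm out}$ and $X_t^{(j)}\preceq X_{t_j}^{(j)}$. Applying (4) first to $\Pi_j$ and then to $\Omega$ gives

$$X_t\preceq(1+\delta)\Pi_jX_t^{(j)}\Pi_j+C_\delta\Big[Z_j\mathbf 1\{Z_j<\theta\}+\Omega^\perp X_t\Omega^\perp+X_t^{\rm out}\Big],$$

where $C_\delta$ depends only on $\delta$. By (3), (11) and (12),

$$\operatorname{Tr}\psi(X_t)\le\frac{(1+\delta)^2}{1-\delta}\operatorname{Tr}\psi\big(\Pi_jX_t^{(j)}\Pi_j\big)+C'_\delta\Big(\theta^{1-s_1}\beta^\ell+e^{-c'N}+\beta^{-1/2}\Big)\frac{\mathcal U}t .\tag{16}$$

Recall that $\mathcal U\le\operatorname{poly}(N)\mathcal E$. Choose $b_1$, then $b_2$, and then $b$ sufficiently large. The integral over $\mathcal T$ of the last term in (16), and the last term in (15), are then $o(\mathcal E)$. Combining (14)–(16) gives

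$$\Big(1-\frac2\ell\Big)F(\mu)\le\Big(\frac{(1+\delta)^3}{1-\delta}+o(1)\Big)\mathcal E .$$

Since $\delta$ and $\ell$ are arbitrary, (13) yields the following theorem.

*Theorem 3.1 (Lower Bound on the Decoding Error Probability):* For a linearly independent, non-orthogonal channel and $R_{\rm c}<R<C$,

$$P_{\rm e}^*(N,M)\ge(1-o(1))\,\frac{F_N(M)}M .$$

*Remark 3.2:* Linear independence supplies the operator $\Phi_\tau$ in (1). Without it, damping the off-diagonal blocks of the Gram matrix cannot in general be realized by an operator on the output space.

*Remark 3.3:* By convexity, a minimizer of $F$ may be taken permutation invariant. Thus $F_N(M)$ is a convex program in at most $(N+1)^{K-1}$ variables.

## IV. A Matching Random-Coding Bound

We now use the quadratically weighted measurement of Holevo [9] and Tyson [21],

$$T_m=\Sigma^{-1/2}W_{\mathbf x_m}^2\Sigma^{-1/2},\qquad\Sigma=\sum_mW_{\mathbf x_m}^2,\tag{17}$$

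with the inverse taken on the support.

### A. A Bound for an Arbitrary Ensemble

Take $S_m=W_{\mathbf x_m}$ in the notation of Section III-C. Write $D_m=V_m^*V_m$ and $\Psi_m=\Sigma^{-1/2}V_mD_m^{1/2}$, so that $T_m=\Psi_m\Psi_m^*$. The inequality $\|\Psi_m^*V_m-D_m^{1/2}\|_2^2\ge0$ gives

$$\operatorname{Tr}T_mW_{\mathbf x_m}\ge2\operatorname{Tr}\Sigma^{-1/2}W_{\mathbf x_m}^2-1 .$$

Summing over $m$ recovers the estimate $MP_{\rm e}\le2M-2\operatorname{Tr}\Sigma^{1/2}$ of [21]. The operators $\Sigma=VDV^*$ and $D^{1/2}GD^{1/2}$ have the same nonzero eigenvalues. Lemma 3.4 with $A=G-D$ therefore gives

$$MP_{\rm e}\le\frac2\pi\int_0^\infty\operatorname{Tr}\psi(J_t)\,dt,\qquad J_t=B_t(G-D)B_t .\tag{18}$$

The operator $J_t$ acts on a space of dimension at most $Md^N$. It satisfies $\operatorname{Tr}J_t=0$, $\|J_t\|\le M/t^2$ and $J_t\succeq-(1+t^2)^{-1}I$. After enlarging $C_0$ if necessary, the values $t\notin\mathcal T$ contribute at most $e^{-N}\Theta$ to (18).

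*Lemma 4.1:* Let $\mu$ have mass $M$, and draw the codewords independently from $\mu/M$. Fix $t,\theta>0$ and $0<\delta<\frac12$, and put

$$\Pi=\mathbf 1\{X_t\ge\theta\},\qquad v=\sum_{\mathbf x}\mu(\mathbf x)\operatorname{Tr}\big[(\Pi f_t(W_{\mathbf x}))^2\big].$$

Then

$$\mathbb E\operatorname{Tr}\psi(J_t)\le\frac{\operatorname{Tr}\psi(X_t)}{(1-\delta)^2}+\Big(\frac2\delta+1+\ln(1+t^{-2})\Big)\Big(\operatorname{Tr}\Pi^\perp X_t^2+v\Big).$$

*Proof:* Write $J_t=J'+J''$, where $J'=B_tV^*\Pi VB_t\succeq0$, and let $f_m=f_t(W_{\mathbf x_m})$. The $(m,m')$ block of $J''$ has squared Hilbert–Schmidt norm $\operatorname{Tr}\Pi^\perp f_m\Pi^\perp f_{m'}$ if $m\ne m'$, and $\operatorname{Tr}[(\Pi f_m)^2]$ if $m=m'$. By independence,

$$\mathbb E\|J''\|_2^2\le\operatorname{Tr}\Pi^\perp X_t^2+v .$$

On $[-(1+t^2)^{-1},0]$, the power series of $\psi$ gives $\psi(\lambda)\le(1+\ln(1+t^{-2}))\lambda^2$. Since $J_t\succeq J''$, the squares of the negative eigenvalues of $J_t$ sum to at most $\|J''\|_2^2$. For the positive eigenvalues, (3) gives

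$$\operatorname{Tr}\psi_+(J_t)\le\frac{\operatorname{Tr}\psi(J')}{1-\delta}+\frac{\|J''\|_2^2}{2\delta}.$$

By (6), $\operatorname{Tr}\psi(J')=\operatorname{Tr}\psi(\Pi\sum_mf_m\Pi)$. The random operator $\Pi\sum_mf_m\Pi$ has mean $\Pi X_t\Pi$, and its expected squared Hilbert–Schmidt distance from the mean is at most $v$. A second use of (3) gives

$$\mathbb E\operatorname{Tr}\psi(J')\le\frac{\operatorname{Tr}\psi(X_t)}{1-\delta}+\frac v{2\delta}.$$

Adding these estimates proves the lemma. ∎

### B. Exact Asymptotics

Take a permutation-invariant minimizer of $F$, delete its light type classes, and rescale it to mass $M$. The resulting measure $\mu$ is reduced, and (2) gives $F(\mu)\le(1+o(1))F_N(M)$. By Lemma 3.2, case (i) of Lemma 3.6 applies.

Let $\theta=N^{-b}$. By (11) and (12),

$$\operatorname{Tr}\Pi^\perp X_t^2\le\theta^{1-s_1}\,\mathcal U/t,\qquad \operatorname{rank}\Pi\le\theta^{-2}\,\mathcal U/t .$$

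To bound $v$, use $\Pi\preceq2\Omega\Pi\Omega+2\Omega^\perp\Pi\Omega^\perp$. For $f=f_t(W_{\mathbf x})$, we have $\|f^{1/2}\Omega\Pi\Omega f^{1/2}\|\le\eta$ and $\|f\|\le1$. It follows that

$$v\le8\eta\operatorname{Tr}\Pi\,\Omega X_t\Omega+8\operatorname{Tr}\Pi\,\Omega^\perp X_t\Omega^\perp .$$

For $X\succeq0$ and $0<u\le1$, (11) implies

$$\operatorname{Tr}\Pi X\le u\operatorname{rank}\Pi+\operatorname{Tr}\chi(X)/u .$$

Use $u=1$ in the first term of the bound on $v$, and $u=e^{-c'N/2}$ in the second. Together with (12), this gives

$$v\le16\,(\eta+e^{-c'N/2})\,\theta^{-2}\,\mathcal U/t .$$

On $\mathcal T$ we have $\ln(1+t^{-2})=O(N)$, and $\mathcal U\le\operatorname{poly}(N)F(\mu)$. For large $b$, the remainder in Lemma 4.1 therefore integrates over $\mathcal T$ to $o(F(\mu))$. By (18),

$$M\,\mathbb EP_{\rm e}\le\big((1-\delta)^{-2}+o(1)\big)F_N(M).$$

Letting $\delta\to0$ and invoking Theorem 3.1, we arrive at the main result.

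*Theorem 4.1 (Exact Asymptotics of the Minimal Error Probability):* For a linearly independent, non-orthogonal classical-quantum channel, $R_{\rm c}<R<C$ and $M=\lceil e^{NR}\rceil$,

$$P_{\rm e}^*(N,M)=(1+o(1))\,\frac{F_N(M)}M .$$

This value is attained on average by independent codewords drawn from a mixture of uniform distributions on type classes, decoded by the measurement (17).

## V. Explicit Results for Pure States and PSK Modulation

This section evaluates Theorem 4.1 and compares it with the meta-converse.

### A. Pure-State Channels

For pure states, $f_t(W_{\mathbf x})=W_{\mathbf x}/(1+t^2)$. The scalar case of (5) reads

$$\frac2\pi\int_0^\infty\psi\Big(\frac\lambda{1+t^2}\Big)dt=\big(\sqrt{1+\lambda}-1\big)^2.\tag{19}$$

*Corollary 5.1:* For linearly independent, pairwise non-orthogonal pure states and $R_{\rm c}<R<C$,

$$P_{\rm e}^*(N,M)=\frac{1+o(1)}M\,\min_Q\operatorname{Tr}\Big(\sqrt{I+M\,\mathbb E_QW_{\mathbf x}}-I\Big)^2 .$$

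### B. K-ary PSK Coherent States

Let $\omega=e^{2\pi i/K}$, and consider the pairwise non-orthogonal states

$$|v_k\rangle=\sum_{j=0}^{K-1}\sqrt{p_j}\,\omega^{jk}|j\rangle,\qquad p_j>0 .$$

PSK coherent states of mean photon number $\bar n$ have this form, with $p_j=e^{-\bar n}\sum_{l\equiv j\ ({\rm mod}\ K)}\bar n^l/l!$.

By convexity and cyclic symmetry, uniform inputs are optimal both in $E_0$ and in $F$. Hence $E_0(s)=-\ln\sum_jp_j^{1+s}$. The average state is diagonal, with entries $p_{\mathbf j}=\prod_ip_{j_i}$. Let $s\in(0,1)$ solve $E_0'(s)=R$, and put $\sigma^2=-E_0''(s)$. We write $a_N\sim b_N$ if $a_N/b_N\to1$.

*Theorem 5.1 (The Loss of the Sphere-Packing Bound):* For $E_0'(1)<R<E_0'(0)$,

$$P_{\rm e}^*\sim\frac1M\sum_{\mathbf j}\Big(\sqrt{1+Mp_{\mathbf j}}-1\Big)^2,\qquad P_{\rm mc}\sim\frac1M\sum_{\mathbf j}\Big(\sqrt{Mp_{\mathbf j}}-1\Big)_+^2 .\tag{20}$$

If the numbers $\ln(p_j/p_0)$ do not lie in a common lattice, then

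$$P_{\rm e}^*\sim\frac{\Gamma(1-s)\,\Gamma(s+\frac12)}{\sqrt\pi\,s(1+s)}\cdot\frac{e^{-NE_{\rm sp}(R)}}{\sqrt{2\pi N\sigma^2}},\qquad \frac{P_{\rm e}^*}{P_{\rm mc}}\to\frac{\Gamma(1-s)\,\Gamma(s+\frac32)}{\Gamma(\frac32)} .\tag{21}$$

*Proof:* The first relation in (20) is Corollary 5.1.

Let $g(\lambda)$ be either $(\sqrt{1+\lambda}-1)^2$ or $(\sqrt\lambda-1)_+^2$. Under the product distribution proportional to $p_{\mathbf j}^{1+s}$, the variable $y=\ln(Mp_{\mathbf j})$ has mean $o(1)$ and variance $N\sigma^2$. The function $g(e^y)e^{-(1+s)y}$ is continuous and decays exponentially at both ends. The local limit theorem [20] gives

$$\frac1M\sum_{\mathbf j}g(Mp_{\mathbf j})\sim\frac{e^{-NE_{\rm sp}(R)}}{\sqrt{2\pi N\sigma^2}}\int g(e^y)\,e^{-(1+s)y}\,d\nu(y).\tag{22}$$

Here $\nu$ is Lebesgue measure in the non-lattice case. If the span is $h$, then $\nu$ is $h$ times the counting measure on $\ln(Mp_0^N)+h\mathbb Z$.

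We next prove the second relation in (20). For any feasible point of the meta-converse, the Cauchy–Schwarz inequality gives $\mathbb E_Q|\langle\mathbf j|T_{\mathbf x}|v_{\mathbf x}\rangle|^2\le1/M$. Since $(I-T)^2\preceq I-T$, the triangle inequality in $L^2(Q)$ shows that its error is at least

$$\mathbb E_Q\|(I-T_{\mathbf x})v_{\mathbf x}\|^2\ge\sum_{\mathbf j}\big(\sqrt{p_{\mathbf j}}-M^{-1/2}\big)_+^2 .$$

Conversely, let $w$ be the total of the entries $p_{\mathbf j}>1/(2M)$. Then $w\to0$, because $R<C$. Put $M_1=M/(1-w)$, and truncate the moduli of the coordinates of $v_{\mathbf x}$ at $M_1^{-1/2}$. The truncated vector has squared norm at least $1-w$. Let $T_{\mathbf x}$ project onto it. For uniform $Q$, the operator $\mathbb E_QT_{\mathbf x}$ is diagonal with entries at most $1/M$, and the error is at most $\sum_{\mathbf j}(\sqrt{p_{\mathbf j}}-M_1^{-1/2})_+^2$. By (22), replacing $M$ with $M_1$ changes this sum by a factor $1+o(1)$.

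Finally, integration by parts gives

$$\int_0^\infty\psi(\lambda)\lambda^{-2-s}d\lambda=\frac{\pi}{(1+s)\sin\pi s}.$$

With (19), this yields

$$\int_0^\infty\frac{(\sqrt{1+\lambda}-1)^2}{\lambda^{2+s}}\,d\lambda=\frac{2}{(1+s)\sin\pi s}\int_0^\infty\frac{dt}{(1+t^2)^{1+s}}=\frac{\Gamma(1-s)\Gamma(s+\frac12)}{\sqrt\pi\,s(1+s)} .$$

The corresponding integral of $(\sqrt\lambda-1)_+^2$ equals $1/(s(1+s)(1+2s))$. Substitution in (22) proves (21). ∎

*Remark 5.1:* The ratio in (21) is about $1.27$ at $s=\frac14$, exactly $2$ at $s=\frac12$, and about $4.6$ at $s=\frac34$. It tends to $1$ near capacity and diverges near the critical rate. BPSK is a lattice case, for which (22) gives the exact oscillating constant. There too $P_{\rm e}^*/P_{\rm mc}$ stays bounded away from $1$, since $\sqrt{1+\lambda}-1>(\sqrt\lambda-1)_+$ for every $\lambda>0$.

## VI. Summary

We have determined the minimal error probability, including its constant, for linearly independent and non-orthogonal classical-quantum channels at all rates between the critical rate and capacity. The lower bound rests on showing that no code can cancel the interference in the crowded part of the output space. Random codes attain the bound. For PSK coherent states, the factor lost by the meta-converse is explicit.

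The result is asymptotic, and we have not given an explicit rate for its $o(1)$ term. For general mixed states, the answer is a convex program rather than a closed form. Channels with linearly dependent outputs, and rates at or below the critical rate, are not treated.

## Appendices

### Appendix A: Proof of Lemma 3.5

Fix an integer $n>2b+2$ and a number $h>1$. For $0\le i<2n$, let

$$\tau_i=h^iN^{-3/4},\qquad a_i=\prod_{j\ne i}\frac{\tau_j}{\tau_j-\tau_i}.$$

These are the Lagrange weights for extrapolation to $0$, so they sum to $1$. They do not depend on $N$. As $h\to\infty$, we have $a_i\to0$ for every $i\ge1$. Fix $h$ such that $\sum_{i\ge1}|a_i|\le\delta/2$.

All the operators in the lemma are diagonal in a product eigenbasis of $L$. On a basis vector with eigenvalues $l_1,\ldots,l_N$, the operator $\Phi_\tau$ acts as $r(\tau)=\prod_j(1+\tau l_j)$, and $0\le r(\tau_i)\le\exp(\tau_i\sum_jl_j)$. On the range of $\Omega$, it follows that $|\sum_ia_ir(\tau_i)|\le2e^{-cN^{1/4}}$.

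It remains to show that $\sum_ia_ir(\tau_i)\le1+O(N^{-n/2})$ on every basis vector. By the interpolation remainder formula, for some $0<\xi<\tau_{2n-1}$,

$$\sum_ia_ir(\tau_i)=1-\Big(\prod_i\tau_i\Big)\,r(\xi)\,e_{2n}(y),\qquad y_j=\frac{l_j}{1+\xi l_j},$$

where $e_{2n}$ is the elementary symmetric polynomial. There is nothing to prove if $e_{2n}(y)\ge0$.

The $y_j$ are bounded, so $|\sum_jy_j^k|=O(N^{k/2})$ for $k\ge2$. With $z=\sum_jy_j$, Newton's identities give

$$e_{2n}(y)=\frac{z^{2n}}{(2n)!}+O\Big(\sum_{k\le2n-2}|z|^kN^{(2n-k)/2}\Big).$$

Thus $e_{2n}(y)<0$ forces $z=O(\sqrt N)$ and $|e_{2n}(y)|=O(N^n)$. In that case $\sum_jl_j=z+O(\xi N)=O(\sqrt N)$, so $r(\xi)=O(1)$. Since $\prod_i\tau_i=O(N^{-3n/2})$, the claim follows. ∎

### Appendix B: Proof of Lemma 3.6

Fix a type $q$ to which $\mu$ gives mass $M_q\ge MN^{-K-1}$. The optimization in part a) is a quantum form of Poltyrev's treatment of constant composition codes [15]. The distribution $\pi$ is a tilted version of the one used by Nussbaum and Szkoła [14]; see also [4] and [6].

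*a) A tilted state.* For $s\ge0$, put $\alpha=\frac1{1+s}$ and $\sigma_w=\sum_kw_kW_k^\alpha$. Let $w$ be the positive vector on the support of $q$ which minimizes

$$\frac1{1+s}\operatorname{Tr}\sigma_w^{1+s}-\sum_kq_k\ln w_k .$$

This function is strictly convex and coercive, so $w$ is unique and continuous in $s$. Stationarity gives $w_k\operatorname{Tr}W_k^\alpha\sigma_w^s=q_k$. Hence $\operatorname{Tr}\sigma_w^{1+s}=1$, and so $w_k\le1$.

Set $\gamma=\sum_kq_k\ln(q_k/w_k)$. Normalizing $w$ to a probability vector, and using the non-negativity of relative entropy, gives

$$-(1+s)\gamma\le(1+s)\ln\sum_kw_k\le E_0(s).\tag{B.1}$$

Let $(r_{ka},u_{ka})$ be the eigenpairs of $W_k$ with $r_{ka}>0$, and let $(p_j,e_j)$ be the eigenpairs of $\sigma_w$. The distribution

$$\pi(k,a,j)=w_k\,r_{ka}^\alpha\,|\langle u_{ka},e_j\rangle|^2\,p_j^s$$

has marginals $q_k$ and $p_j^{1+s}$. Let $\mathsf H$ be the entropy of the second of these, and define

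$$\varrho=\mathbb E_\pi\ln r_{ka},\qquad g=\mathbb E_\pi\ln\frac{|\langle u_{ka},e_j\rangle|^2}{\pi(a,j|k)},\qquad R_q(s)=\mathsf H-g .$$

Direct substitution gives $g=\gamma-\alpha\varrho+s\alpha\mathsf H$. The quantities $\gamma,\varrho,\mathsf H$ are continuous in $s$, and so is $R_q$. Rearranging gives

$$-(\varrho+g)=-(1+s)\gamma-sR_q(s).\tag{B.2}$$

The left side is the conditional relative entropy of $\pi(a,j|k)$ with respect to $r_{ka}|\langle u_{ka},e_j\rangle|^2$. It is non-negative, and it vanishes at $s=0$.

*b) A sphere-packing inequality with polynomial loss.* Round the entries of $\pi$ down to multiples of $1/N$, and for each $k$ give the remainder to the largest entry. At that entry, $|\langle u_{ka},e_j\rangle|^2\ge1/(Nd^2)$, because $w_k/q_k\le N$. Rounding therefore changes $\varrho$ and $\mathsf H$ by $O(\ln N/N)$, and lowers $g$ by at most $O(\ln N/N)$, uniformly in $q$ and $s$.

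For $\mathbf x$ of type $q$, let $Q_{\mathbf x}$ project onto the product eigenvectors of $W_{\mathbf x}$ whose joint type with $\mathbf x$ is the rounded one. Let $\Pi$ project onto the product vectors $e_{\mathbf j}$ of the rounded marginal type. The method of types gives $W_{\mathbf x}\succeq rQ_{\mathbf x}$, with

$$r\ge\frac{e^{N\varrho}}{\operatorname{poly}(N)},\qquad \zeta\triangleq\operatorname{Tr}\Pi Q_{\mathbf x}\ge\frac{e^{Ng}}{\operatorname{poly}(N)},\qquad \operatorname{rank}\Pi\le\operatorname{poly}(N)\,e^{N\mathsf H}.$$

Put $R'=R-C_1\ln N/N$. For a sufficiently large constant $C_1$, the condition $R_q(s)\le R'$ implies $M_q\zeta\ge4\operatorname{rank}\Pi$. We claim that it then implies

$$\mathcal E\ge Me^{N(\varrho+g)}/\operatorname{poly}(N).\tag{B.3}$$

In case (ii), apply the notation of Section III-C to the codewords of type $q$, with $S_m=Q_{\mathbf x_m}$. Then $\|\hat V\|\le1$, and

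$$\sqrt{\mathcal E/r}\ge\|\Pi\Delta\|_2\ge\sqrt{M_q\zeta}-\sqrt{\operatorname{rank}\Pi}\ge\tfrac12\sqrt{M_q\zeta}.$$

In case (i), for $t\le r$ we have $\operatorname{Tr}\Pi X_t\ge M_q\zeta/2$. Jensen's inequality, with $\psi(\lambda)\ge\lambda\psi(2)/2$ for $\lambda\ge2$, gives $\operatorname{Tr}\psi(X_t)\ge\psi(2)M_q\zeta/4$. Integrating over $0<t\le r$ proves (B.3).

*c) Choice of $s$.* If $R_q(0)\le R'$, then (B.3) gives $\mathcal E\ge M/\operatorname{poly}(N)$. This contradicts $\mathcal E\le N^2\Theta$. If $R_q(s)>R'$ for all $s$, then (B.1) and (B.2) give $E_0(s)\ge sR'$ for all $s$. This contradicts (P1).

Hence $R_q(s)=R'$ for some $s$, which we now fix. By (B.1)–(B.3),

$$\mathcal E\ \ge\ \frac{Me^{N[(1+s)\gamma+sR']}}{\operatorname{poly}(N)}\ \ge\ \frac{Me^{-N[E_0(s)-sR']}}{\operatorname{poly}(N)}.\tag{B.4}$$

It follows that $E_0(s)-sR'\ge E_{\rm sp}(R)-O(\ln N/N)$. By (P1), (P2) and continuity of $E_0$, for large $N$ the value $s$ lies in a fixed interval $[s_0,s_1]\subset(0,1)$. Now (B.4) gives both $\mathcal E\ge\Theta/\operatorname{poly}(N)$ and

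$$\big(Me^{N\gamma}\big)^{1+s}\le\operatorname{poly}(N)\,\Theta .\tag{B.5}$$

*d) The tilted state lies essentially in the range of $\Omega$.* By (B.1) and (B.2), $\sum_kw_k\ge e^{s_0R/4}>1$ for large $N$. Thus $(s,w)$ belongs to the compact set defined by

$$s\in[s_0,s_1],\qquad w\in[0,1]^K,\qquad \operatorname{Tr}\sigma_w^{1+s}=1,\qquad \sum_kw_k\ge e^{s_0R/4}.$$

On this set, at least two coordinates of $w$ are positive.

Let $U$ have columns $u_{ka}$, and let $\Lambda=\operatorname{diag}(w_kr_{ka}^\alpha)$, so that $\sigma_w=U\Lambda U^*$. The matrix $\mathsf G=\Lambda^{1/2}U^*U\Lambda^{1/2}$ has diagonal $\Lambda$ and the same spectrum as $\sigma_w$. Since $I+L=(UU^*)^{-1}$,

$$\operatorname{Tr}\sigma_w^{1+s}(I+L)=\sum_i\mathsf G_{ii}(\mathsf G^s)_{ii}<\sum_i(\mathsf G^{1+s})_{ii}=1 .$$

The inequality is Chebyshev's association inequality, applied to the spectral measure of $\mathsf G$ at each basis vector. It is strict because non-orthogonality prevents $\mathsf G$ from being diagonal.

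By compactness, $\operatorname{Tr}\sigma_w^{1+s}L\le-2c$ for a constant $c>0$. This is the constant used in $\Omega$. Hoeffding's inequality gives

$$\operatorname{Tr}\Omega^\perp(\sigma_w^{1+s})^{\otimes N}\le e^{-c'N}.\tag{B.6}$$

*e) Completion of the proof.* Expand $\sigma_w^{\otimes N}$ and keep only the words of type $q$. This shows that the average of $W_{\mathbf x}^\alpha$ over the type class is at most $\operatorname{poly}(N)e^{N\gamma}\sigma_w^{\otimes N}$. Since $f_t(r)\le(r/t)^\alpha$, the contribution of this class to $X_t$ is at most

$$\Xi_q=\operatorname{poly}(N)\,Me^{N\gamma}\,t^{-\alpha}\sigma_w^{\otimes N}.$$

Outside $[t/\beta,\beta t]$ we have $f_t(r)\le\beta^{-1/2}(r/t)^\alpha$, because $\frac12\le\alpha\le1$. The contribution of the class to $X_t^{\rm out}$ is therefore at most $\beta^{-1/2}\Xi_q$.

We have $\chi(\lambda)\le2\lambda^{1+s}$, so (B.5) gives $\operatorname{Tr}\chi(\Xi_q)\le\operatorname{poly}(N)\Theta/t$. By Jensen's inequality and (B.6),

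$$\operatorname{Tr}\chi(\Omega^\perp\Xi_q\Omega^\perp)\le\operatorname{Tr}\Omega^\perp\chi(\Xi_q)\le e^{-c'N}\operatorname{poly}(N)\,\Theta/t .$$

Finally, $\chi$ is convex, with $\chi(a\lambda)\le a^2\chi(\lambda)$ for $a\ge1$ and $\chi(a\lambda)\le a\chi(\lambda)$ for $a\le1$. Summing over the types thus costs only another polynomial factor, and (12) follows. ∎
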